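\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url,microtype}
\usepackage{tikz}
\usepackage[margin=1.3in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hs}{\mathcal{H}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lim}{Lim}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Question}{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Noise sensitivity for Liouville random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Run a random walk on a group, resample each step with a small probability, and compare the two endpoints. The walk is called \emph{entropy noise sensitive} if their mutual information is a vanishing fraction of their entropy. Benjamini and Brieussel, who introduced noise sensitivity for groups, found two obstructions to it: non-constant bounded harmonic functions and, for the total variation version, homomorphisms onto $\Z$. We prove that for entropy there is no third obstruction. A finitely supported aperiodic walk on an infinite group with finite abelianization is entropy noise sensitive if and only if it is Liouville. This covers every torsion group of subexponential growth, and it shows that sensitivity in total variation always implies sensitivity in entropy for such walks. The proof transports information along matching edge labels and averages over generators. We also give a sufficient condition for groups that do map onto $\Z$, and end with the case that remains open.
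\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Since the work of Benjamini, Kalai, and Schramm \cite{BKS}, noise sensitivity has become a standard way to ask how a function depends on many independent inputs: resample a small share of them, and see whether the output remembers its former value. The position of a random walk on a group is a natural function to test, because the answer should reflect the algebra. In an abelian group a few altered steps make a small correction to a sum. In a non-abelian group each alteration is conjugated by everything that follows it.

Benjamini and Brieussel \cite{BB} began this study. They defined one notion of sensitivity using total variation and another using entropy. They showed that either notion forces the walk to be Liouville, and that the first also rules out homomorphisms onto $\Z$. In the positive direction they treated particular walks, including walks on abelian and lamplighter groups, and they obtained partial results for some groups acting on rooted trees. Later work has dealt with affine Weyl groups \cite{TanakaWeyl} and virtually abelian groups \cite{BT}, which can be sensitive, and with hyperbolic groups \cite{TanakaHyp,BeT}, which are not. All of the positive results rest on an explicit description of the walk. It has remained open whether the absence of the two obstructions is enough, by itself, to produce sensitivity.

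We show that it is enough for the entropy version. Our picture of the problem draws on an observation of Bar-Natan, Duchin, and Kropholler \cite{BDK}: the edge labels of a Cayley graph supply a parallel transport, and the effect of this transport on the displacement between two points is conjugation by a generator.\footnote{They average word length over these conjugations to define a Ricci curvature, as an alternative to the optimal transport in Ollivier's definition \cite{Ollivier}.} A walk and its noisy copy move by exactly this transport, except at the resampled steps.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.8]
\draw[gray!30] (-.3,-1.3) grid (4.3,2.3);
\draw[very thick] (0,0)--(1,0);
\draw[very thick,red] (1,0)--(1,1);
\draw[very thick,blue] (1,0)--(1,-1);
\draw[very thick] (1,1)--(3,1)--(3,2)--(4,2);
\draw[very thick] (1,-1)--(3,-1)--(3,0)--(4,0);
\draw[dashed] (2,1)--(2,-1) (4,2)--(4,0);
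\filldraw (0,0) circle (.07) node[left] {$e$};
\filldraw (4,2) circle (.07) node[right] {$X_n$};
\filldraw (4,0) circle (.07) node[right] {$Y_n$};
\end{tikzpicture}
\caption{After a resampled step (in color), both walks read the same labels. Each shared label $g$ replaces the displacement $z$ (dashed) by $g^{-1}zg$, which here, in $\Z^2$, changes nothing.}
\end{figure}

Where \cite{BDK} applies an average over generators to word length, we apply one to the information that the endpoint holds about the first step. In their study of curvature outside a ball, the effects of conjugation telescope across annuli. Here a different telescoping sum shows that the total effect of transport is finite, so whatever survives the noise must be invariant under the group. The Liouville property then turns an invariant quantity into a homomorphism to $\R$. Building Hilbert spaces and homomorphisms out of normalized entropy increments is an idea that we owe to Erschler--Karlsson \cite{EK}, Ozawa \cite{Ozawa}, and Erschler--Ozawa \cite{EO}.

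\smallskip

\paragraph{\bf Main results about noise sensitivity.} All walks are finitely supported, and none is assumed to be symmetric.
\begin{itemize}
\item An aperiodic Liouville walk on an infinite group with finite abelianization is entropy noise sensitive. (Theorem~\ref{thm:main})
\item On such groups there is a zero--one law. As the noise rate tends to zero, the share of the entropy that the noise renews is $1$ for Liouville walks and tends to $0$ for all others. (Theorem~\ref{thm:01})
\item Every walk on an infinite torsion group of subexponential growth is entropy noise sensitive. This includes the Grigorchuk group. (Corollary~\ref{cor:torsion})
\item For aperiodic walks on infinite groups, sensitivity in total variation implies sensitivity in entropy. (Corollary~\ref{cor:tv})
\item On any group, a walk is entropy noise sensitive if Pinsker's inequality for its first step is far from sharp. (Theorem~\ref{thm:pinsker})
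\end{itemize}

The limits of these results should be kept in view. A homomorphism onto $\Z$ need not prevent sensitivity in entropy (Examples~\ref{ex:poly} and~\ref{ex:lamp}), and we do not decide whether \emph{every} Liouville walk on a group with infinite abelianization is sensitive. Nor do we prove sensitivity in total variation for any group.

\subsection{Definitions}

Throughout, $G$ is an infinite group with identity $e$, and $\mu$ is a probability measure whose support $S$ is finite and generates $G$ as a semigroup. Put $\lambda=\min_{g\in S}\mu(g)$, and let $|u|$ be word length with respect to $S\cup S^{-1}$. For a measure $\alpha$ we write $\alpha_n$ for its $n$th convolution power and $u\alpha$ for its left translate by $u$. The \emph{period} of $\mu$ is $d=\gcd\{n\ge1:\mu_n(e)>0\}$. If $d=1$ then $\mu$ is \emph{aperiodic}, and any given finite subset of $G$ lies in $\supp\mu_p$ for all large $p$.

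A \emph{noise of rate} $\rho\in(0,1)$ is a random probability measure $\omega$ on $S$, taking finitely many values, such that
$$\E\,\omega=\mu\qquad\text{and}\qquad \Prob(\omega=\mu)\ge\rho .$$
Let $\omega_1,\omega_2,\dots$ be independent copies of $\omega$. Given these, choose all the steps $\xi_k,\eta_k$ independently, with $\xi_k$ and $\eta_k$ both of law $\omega_k$, and set
$$X_n=\xi_1\cdots\xi_n,\qquad Y_n=\eta_1\cdots\eta_n .$$
Both are $\mu$-random walks, and the pair is a random walk on $G\times G$ whose step law we call $\pi$. The \emph{standard noise} has $\omega=\mu$ with probability $\rho$ and $\omega=\delta_g$ with probability $(1-\rho)\mu(g)$. It resamples each step with probability $\rho$. The more general definition will be needed only to handle periodic walks.

We write $H$ for Shannon entropy, $I$ for mutual information and $\KL$ for relative entropy, and abbreviate
$$H_n=H(X_n),\qquad h_n=H_n-H_{n-1},\qquad I_n=I(X_n;Y_n)=2H_n-H(\pi_n).$$
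Following \cite{BB}, the walk is \emph{entropy noise sensitive} if, for the standard noise of every rate,
$$\frac{H(Y_n\mid X_n)}{H_n}\longrightarrow1,\qquad\text{that is,}\qquad I_n=o(H_n).$$
It is \emph{noise sensitive in total variation} if $\|\pi_n-\mu_n\otimes\mu_n\|_1\to0$ for the standard noise of every rate. It is \emph{Liouville} if all bounded $\mu$-harmonic functions are constant. By the entropy criterion of Derriennic \cite{Der} and Kaimanovich--Vershik \cite{KV}, this happens exactly when $H_n/n\to0$.

Finally, $\Delta(\alpha,\beta)=\|\sqrt\alpha-\sqrt\beta\|_{\ell^2(G)}$ is the Hellinger distance between probability measures. It is a left-invariant metric, its square is jointly convex, and it satisfies $\Delta^2\le\KL$ and $\|\alpha-\beta\|_1\le2\Delta(\alpha,\beta)$. For bounded $v\colon G\to\R$, the triangle and Cauchy--Schwarz inequalities give
\begin{align}
\|v\|_{L^2(\alpha)}&\le\|v\|_{L^2(\beta)}+\|v\|_\infty\,\Delta(\alpha,\beta),\label{eq:hel1}\\
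\Bigl|\int v\,d(\alpha-\beta)\Bigr|&\le\Delta(\alpha,\beta)\bigl(\|v\|_{L^2(\alpha)}+\|v\|_{L^2(\beta)}\bigr).\label{eq:hel2}
\end{align}

\subsection{Properties and examples}

The following facts are known. For \eqref{p:move} compare \cite{EK,BDKY,Ozawa}, and for \eqref{p:nonL} see \cite{BB}.

\begin{Proposition}[Basic properties]\label{prop:basic}\

\begin{enumerate}
\item\label{p:incr} We have $h_n=I(\xi_1;X_n)$. This sequence is non-increasing, and it tends to $0$ exactly when the walk is Liouville.
\item\label{p:move} If $\mu$ is aperiodic, there is a constant $C$ such that
$$\Delta(\alpha*\mu_m,\mu_m)\le Cr\sqrt{h_m}$$
for all $m\ge1$ and all probability measures $\alpha$ supported in the ball of radius $r$.
\item\label{p:period} The products of elements of $S$ with a number of factors divisible by $d$ form a subgroup $N$ of index $d$. The measure $\mu_d$ is aperiodic, and its support generates $N$ as a semigroup.
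\item\label{p:infty} We have $H_n\to\infty$, and hence $h_n>0$ for all $n$.
\item\label{p:nonL} If the walk is not Liouville, then for the standard noise $H(Y_n\mid X_n)/H_n$ converges for each $\rho$, and its limit tends to $0$ with $\rho$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Since $H(X_n\mid\xi_1)=H_{n-1}$, we get $h_n=I(\xi_1;X_n)$. Monotonicity is the data processing inequality, and then $\lim h_n=\lim H_n/n$.

(2) Fix $p$ with $\{e\}\cup S\cup S^{-1}\subset\supp\mu_p$. For $u\in\supp\mu_p$,
$$\mu_p(u)\,\Delta(u\mu_m,\mu_{m+p})^2\le\sum_y\mu_p(y)\KL(y\mu_m\,\|\,\mu_{m+p})=H_{m+p}-H_m\le p\,h_m .$$
Comparing $u$ with $e$ gives $\Delta(u\mu_m,\mu_m)\le C\sqrt{h_m}$ for $u\in S\cup S^{-1}$. Left invariance and the triangle inequality extend this to $C|u|\sqrt{h_m}$ for all $u$, and convexity finishes the proof.

(3) Two words in $S$ with the same product have the same length modulo $d$, since one word completes both of them to relations. So length modulo $d$ is a homomorphism onto $\Z/d\Z$, with kernel $N$. The rest follows from the definitions.

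(4) By (3) we may assume that $\mu$ is aperiodic. If $H_n$ were bounded, then $h_n\to0$, so $\|u\mu_n-\mu_n\|_1\to0$ for every $u$ by (2). As $G$ is infinite, this forces $\max_x\mu_n(x)\to0$. But $H_n\ge-\log\max_x\mu_n(x)$, a contradiction.

(5) Let $h=\inf_kH_k/k>0$ and $h(\pi)=\inf_kH(\pi_k)/k$. By subadditivity the ratio converges to $h(\pi)/h-1$. For fixed $k$ we have $H(\pi_k)\to H_k$ as $\rho\to0$. So $\limsup_{\rho\to0}h(\pi)\le H_k/k$ for every $k$, and this upper bound tends to $h$.
\end{proof}

\begin{Example}[Polynomial growth]\label{ex:poly}
Suppose that $G$ has polynomial growth of degree $\gamma$, and that $\mu$ is symmetric with $\mu(e)>0$. Then $\pi$ is symmetric and its support $S\times S$ generates $G\times G$. The Gaussian estimates of \cite{HSC} give $\max\pi_n\le Cn^{-\gamma}$ and $\E|X_n|\le C\sqrt n$. Hence $H(\pi_n)\ge\gamma\log n-C$, while
$$H_n\le\log\sum_xe^{-|x|/\sqrt n}+\frac{\E|X_n|}{\sqrt n}\le\frac\gamma2\log n+C .$$
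Thus $I_n$ is bounded and the walk is entropy noise sensitive. This argument depends on knowing the entropy to leading order, which is out of reach for a general group.
\end{Example}

\section{The first step}

We begin by reducing the question to one about real-valued functions. For $g\in S$ define the \emph{score}
$$f_{g,n}(x)=\frac{\mu_{n-1}(g^{-1}x)}{\mu_n(x)}-1=\frac{\Prob(\xi_1=g\mid X_n=x)}{\mu(g)}-1$$
on $\supp\mu_n$, and extend it by zero. It has $\mu_n$-mean zero and takes values in $[-1,\lambda^{-1}-1]$. On that interval $(1+t)\log(1+t)-t\ge\lambda t^2/2$, so Proposition~\ref{prop:basic}\eqref{p:incr} gives
\begin{equation}\label{eq:score}
\sum_g\mu(g)\int f_{g,n}^2\,d\mu_n\le\frac2\lambda\,h_n .
\end{equation}
We measure how well the scores withstand noise by
$$\Stab_n=\sum_g\mu(g)\,\E\bigl[f_{g,n}(X_n)f_{g,n}(Y_n)\bigr].$$
Write $\boldsymbol\omega=(\omega_k)_{k\ge1}$. Given $\boldsymbol\omega$, the points $X_n$ and $Y_n$ are independent with the same law, so for any functions $v,w$ we have
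\begin{equation}\label{eq:psd}
\E\bigl[v(X_n)w(Y_n)\bigr]=\E\Bigl[\E[v(X_n)\mid\boldsymbol\omega]\;\E[w(X_n)\mid\boldsymbol\omega]\Bigr].
\end{equation}
In particular this bilinear form is positive semidefinite, and $0\le\Stab_n\le2h_n/\lambda$.

\begin{Proposition}[Scores control mutual information]\label{prop:first}
For every noise and every $n$,
$$I_n\le\sum_{m=1}^n\Stab_m .$$
\end{Proposition}

\begin{proof}
Let $\mathsf P$ be the joint law of $(\xi_1,\eta_1)$ and $(X_m,Y_m)$, and let $\mathsf Q$ be the product of their two laws. Since the pair is a random walk, $\KL(\mathsf P\|\mathsf Q)=H(\pi_m)-H(\pi_{m-1})$. For any function $T\ge0$ that is positive on the support of $\mathsf P$, the inequality $\log t\le t-1$ applied to $t=T\mathsf Q/\mathsf P$ yields the familiar variational bound
$$\KL(\mathsf P\|\mathsf Q)\ge\E_{\mathsf P}\log T-\E_{\mathsf Q}T+1 .$$
Take $T(g,g';x,y)=(1+f_{g,m}(x))(1+f_{g',m}(y))$. Then
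$$\E_{\mathsf P}\log T=I(\xi_1;X_m)+I(\eta_1;Y_m)=2h_m .$$
Put $c(g,g')=\E[f_{g,m}(X_m)f_{g',m}(Y_m)]$. By \eqref{eq:psd} we have $2c(g,g')\le c(g,g)+c(g',g')$. The scores have mean zero and both marginals of $\pi$ are $\mu$, so
$$\E_{\mathsf Q}T-1=\sum_{g,g'}\pi(g,g')\,c(g,g')\le\Stab_m .$$
Therefore $I_m-I_{m-1}=2h_m-\KL(\mathsf P\|\mathsf Q)\le\Stab_m$. Now sum over $m$, using $I_0=0$.
\end{proof}

Since $H_n=\sum_{m\le n}h_m$, it will be enough to show that $\Stab_m=o(h_m)$ outside a set of times that contributes little entropy.

\section{Averaging over generators}\label{sec:avg}

In this section $\mu$ is aperiodic. Call a sequence of times $n_i\to\infty$ \emph{steady} if
$$h_{n_i+k}/h_{n_i}\to1\qquad\text{for every }k\in\Z .$$
Fix a steady sequence, and let $\Lim$ denote the limit in $i$ along a fixed non-principal ultrafilter. From now on we drop the index $i$ and write $n$ for $n_i$.

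\subsection{A space of small functions}

Let $\V$ be the vector space of sequences $v=(v_i)$ of functions $G\to\R$ that are uniformly bounded and satisfy $\int v^2\,d\mu_n=O(h_n)$. By \eqref{eq:score}, each score defines an element $f_g=(f_{g,n})$ of $\V$. Set
$$\langle v,w\rangle=\Lim\frac1{h_n}\int vw\,d\mu_n,$$
and let $\Hs$ be the Hilbert space obtained by dividing out the null vectors and completing.

Suppose that $\alpha$ is a probability measure supported in the ball of radius $r$, and that $k\in\Z$. Two applications of Proposition~\ref{prop:basic}\eqref{p:move} give $\Delta(\alpha*\mu_{n+k},\mu_n)\le C(r+|k|)\sqrt{h_{n-|k|}}$. So by \eqref{eq:hel1} and steadiness,
\begin{equation}\label{eq:poly}
\limsup_{i\to\infty}\frac1{h_n}\int v^2\,d(\alpha*\mu_{n+k})\le C_v\,(1+r+|k|)^2\qquad(v\in\V),
\end{equation}
where $C_v$ does not depend on $\alpha$, $r$ or $k$. In particular, $\V$ is preserved by the translations
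$$(U_uv)(x)=v(ux),\qquad\text{which satisfy}\qquad U_{uu'}=U_{u'}U_u .$$

Fix $p$ so that $e\in\supp\mu_p\cap\supp\mu_{p+1}$ and $S\subset\supp\mu_p$. For $q\in\{p,p+1\}$ write $\mu_q=\theta\delta_e+(1-\theta)\nu$, where $\theta=\mu_q(e)\in(0,1)$. Then
$$\mu_{qL}=\sum_jb_L(j)\,\nu_j,\qquad b_L(j)=\binom Lj(1-\theta)^j\theta^{L-j}.$$
We will use an elementary fact about these weights as $L\to\infty$.
\begin{itemize}
\item[$(\star)$] The ratio $b_{L+1}(j)/b_L(j)=\theta(L+1)/(L+1-j)$ tends to $1$ uniformly over $|j-(1-\theta)L|\le L^{2/3}$. By Hoeffding's inequality, the remaining $j$ have total weight $O(e^{-cL^{1/3}})$ under both $b_L$ and $b_{L+1}$.
\end{itemize}

\begin{Proposition}[Stationarity]\label{prop:stat}
For $v\in\V$ and $k\in\Z$ we have $\Lim h_n^{-1}\int v^2\,d\mu_{n+k}=\|v\|^2$. The translations extend to bounded operators on $\Hs$, and
\begin{equation}\label{eq:stat}
\sum_u\mu_j(u)\,\|U_uv\|^2=\|v\|^2\qquad(v\in\Hs,\ j\ge1).
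\end{equation}
\end{Proposition}

\begin{proof}
Call the limit $a_k$. It is finite by \eqref{eq:poly}. Fix $k$ and $q\in\{p,p+1\}$, and for $0\le j\le L+1$ let
$$M_j=\Lim\frac1{h_n}\int v^2\,d(\nu_j*\mu_{n+k-qL}).$$
By \eqref{eq:poly} we have $0\le M_j\le CL^2$, with $C$ independent of $j$ and $L$. Moreover
$$a_k=\sum_jb_L(j)M_j,\qquad a_{k+q}=\sum_jb_{L+1}(j)M_j .$$
So $(\star)$ gives $|a_{k+q}-a_k|\le o(1)\,a_k+O(L^2e^{-cL^{1/3}})$, and letting $L\to\infty$ shows that $a_{k+q}=a_k$. This holds for both $q=p$ and $q=p+1$, so $a_k$ is constant.

For $v\in\V$, the left side of \eqref{eq:stat} is $a_j$, which proves \eqref{eq:stat} on $\V$. Every $u$ lies in some $\supp\mu_j$, and then $\|U_uv\|^2\le\|v\|^2/\mu_j(u)$. So $U_u$ extends to $\Hs$, and \eqref{eq:stat} extends by continuity.
\end{proof}

The operators $U_u$ need not be unitary, but \eqref{eq:stat} is an adequate substitute. It shows that the average $P=\sum_g\mu(g)U_g$ is a contraction, and that
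\begin{equation}\label{eq:var}
\sum_g\mu(g)\,\|U_gv-Pv\|^2=\|v\|^2-\|Pv\|^2 .
\end{equation}
Let $\Hs^G$ be the space of vectors fixed by every $U_u$, and let $\Hs_0$ be its orthogonal complement.

\begin{Proposition}[Mixing]\label{prop:mix}
If $v\in\Hs_0$, then $\|P^jv\|\to0$.
\end{Proposition}

\begin{proof}
Take $q=p$ above. Then $R=P^p=\sum_u\mu_p(u)U_u$ equals $\theta+(1-\theta)R'$, where $R'=\sum_u\nu(u)U_u$. By \eqref{eq:stat} we have $\sum_u\nu(u)\|U_uw\|^2=\|w\|^2$ for all $w$, so $R'$ is a contraction. Hence $(\star)$ gives
$$\|R^L(1-R)\|\le\sum_j|b_{L+1}(j)-b_L(j)|\longrightarrow0 .$$
Thus $R^L\to0$ strongly on the closure of the range of $1-R$. Since $R$ is a contraction, that closure is the orthogonal complement of $\ker(1-R)$.

If $Rw=w$, then \eqref{eq:stat} gives $\sum_u\mu_p(u)\|U_uw-w\|^2=2\|w\|^2-2\langle Rw,w\rangle=0$. As $S\subset\supp\mu_p$, this means that $w\in\Hs^G$. So $\ker(1-R)=\Hs^G$, and $\|P^{pL}v\|\to0$ for $v\in\Hs_0$. The sequence $\|P^jv\|$ is non-increasing, so it tends to $0$.
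\end{proof}

\subsection{The two obstructions}

Each of the two hypotheses of our main theorem is used exactly once. The first lets us treat $\Hs_0$ as if the translations were unitary.

\begin{Proposition}[Using the Liouville property]\label{prop:liou}
If the walk is Liouville, then $U_u\Hs_0\subset\Hs_0$ for all $u\in G$.
\end{Proposition}

\begin{proof}
Fix $L\ge1$, and let $\tau$ be the finitely supported measure $|u\mu_L-\mu_L|$. The measure $|u\mu_n-\mu_n|$ is bounded above both by $\tau*\mu_{n-L}$ and by $u\mu_n+\mu_n$. For $v,w\in\V$ we have
$$\langle U_uv,U_uw\rangle-\langle v,w\rangle=\Lim\frac1{h_n}\int vw\,d(u\mu_n-\mu_n).$$
Apply Cauchy--Schwarz, using the first upper bound for $v$ and the second for $w$. With Proposition~\ref{prop:stat}, this gives
$$\bigl|\langle U_uv,U_uw\rangle-\langle v,w\rangle\bigr|^2\le\Bigl(\sum_y\tau(y)\|U_yv\|^2\Bigr)\bigl(\|U_uw\|^2+\|w\|^2\bigr).$$
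By continuity the same holds for all $v,w\in\Hs$. If $v\in\Hs^G$, the first factor on the right is
$$\|u\mu_L-\mu_L\|_1\,\|v\|^2\le2C|u|\sqrt{h_L}\,\|v\|^2,$$
which tends to $0$ as $L\to\infty$ because the walk is Liouville. Therefore $\langle v,U_uw\rangle=\langle v,w\rangle$ for all $v\in\Hs^G$ and $w\in\Hs$, and the claim follows.
\end{proof}

\begin{Proposition}[Using the abelianization]\label{prop:hom}
If $G$ has finite abelianization, then $f_g\in\Hs_0$ for all $g\in S$.
\end{Proposition}

\begin{proof}
For $v\in\V$ and $u\in G$, put
$$\beta_v(u)=\Lim\frac1{h_n}\int v\,d(u\mu_{n-1}-\mu_{n-1}).$$
By \eqref{eq:hel2}, Proposition~\ref{prop:basic}\eqref{p:move}, steadiness and Proposition~\ref{prop:stat}, we have $|\beta_v(u)|\le C|u|\,(\|U_uv\|+\|v\|)$. So $v\mapsto\beta_v(u)$ extends to a bounded functional on $\Hs$. The identities
$$\beta_v(uu')=\beta_v(u)+\beta_{U_uv}(u'),\qquad\langle v,f_g\rangle=\beta_v(g)-\sum_{g'}\mu(g')\beta_v(g')$$
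hold on $\V$ by the definitions, and hence on $\Hs$. If $v\in\Hs^G$, the first identity says that $\beta_v\colon G\to\R$ is a homomorphism, so it vanishes. The second then gives $\langle v,f_g\rangle=0$.
\end{proof}

\subsection{Transport with noise}

The effect of one step of the coupled walks on a bilinear form, represented by an operator $T$ on $\Hs$, is easy to describe for the standard noise:
$$T\longmapsto(1-\rho)\sum_g\mu(g)\,U_g^*TU_g+\rho\,P^*TP .$$
The first term comes from parallel transport. When the translations are unitary it is the average of the conjugates of $T$ by generators, the operator counterpart of the average used in \cite{BDK}. We now show that iterating this map wears the inner product down to zero on $\Hs_0$.

\begin{Proposition}[Only invariant vectors survive]\label{prop:transport}
Suppose that the walk is Liouville, and that $v\in\V$ represents a vector of $\Hs_0$. Then for every noise,
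$$\Lim\frac1{h_n}\,\E\bigl[v(X_n)v(Y_n)\bigr]=0 .$$
\end{Proposition}

\begin{proof}
Let $A_k=\sum_g\omega_k(g)U_g$. These random operators are independent with mean $P$. Put $w_0=v$ and $w_k=A_kw_{k-1}$, so that
$$w_K(x)=\E\bigl[v(\xi_1\cdots\xi_Kx)\mid\omega_1,\dots,\omega_K\bigr].$$
Let $Z=\xi_{K+1}\cdots\xi_n$. It has law $\mu_{n-K}$ and is independent of $\omega_1,\dots,\omega_K$, and $\E[v(X_n)\mid\boldsymbol\omega,Z]=w_K(Z)$. By \eqref{eq:psd} and Jensen's inequality,
$$0\le\E\bigl[v(X_n)v(Y_n)\bigr]\le\E\int w_K^2\,d\mu_{n-K}.$$
The random vector $w_K$ takes finitely many values in $\V$. So by Proposition~\ref{prop:stat}, the limit in the statement lies between $0$ and $\E\|w_K\|^2$ for every $K$. It remains to prove that $\E\|w_K\|^2\to0$.

Define martingale differences
$$D_k=w_k-Pw_{k-1}=\sum_g\omega_k(g)\,(U_g-P)w_{k-1},$$
and let $V_k=\E\|w_{k-1}\|^2-\E\|Pw_{k-1}\|^2\ge0$. We have $D_k=0$ when $\omega_k=\mu$, and
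$$\E\bigl[\omega_k(g)\mathbf 1_{\omega_k\ne\mu}\bigr]=\mu(g)\,\Prob(\omega_k\neq\mu)\le(1-\rho)\mu(g).$$
So Jensen's inequality and \eqref{eq:var} give $\E\|D_k\|^2\le(1-\rho)V_k$. It follows that
$$\E\|w_k\|^2=\E\|Pw_{k-1}\|^2+\E\|D_k\|^2\le\E\|w_{k-1}\|^2-\rho V_k .$$
These inequalities telescope, and we obtain
\begin{equation}\label{eq:flux}
\sum_{k\ge1}\E\|D_k\|^2\le\sum_{k\ge1}V_k\le\frac{\|v\|^2}\rho .
\end{equation}

Unwinding the recursion gives $w_K=P^Kv+\sum_{k\le K}P^{K-k}D_k$. Since $\E[D_k\mid\omega_1,\dots,\omega_{k-1}]=0$, the terms are orthogonal in mean, so
$$\E\|w_K\|^2=\|P^Kv\|^2+\sum_{k=1}^K\E\|P^{K-k}D_k\|^2 .$$
Each $D_k$ is a linear combination of translates of $v$, so it lies in $\Hs_0$ by Proposition~\ref{prop:liou}. By Proposition~\ref{prop:mix}, each term on the right tends to $0$ as $K\to\infty$. The $k$th term of the sum is at most $\E\|D_k\|^2$, which is summable by \eqref{eq:flux}. Dominated convergence completes the proof.
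\end{proof}

\section{Groups with finite abelianization}

Section~\ref{sec:avg} applies only at steady times. A second telescoping argument shows that the other times hardly matter.

\begin{Theorem}[Liouville implies sensitive]\label{thm:main}
Suppose that $G$ has finite abelianization, and that $\mu$ is aperiodic and Liouville. Then $I_n=o(H_n)$ for every noise. In particular, the walk is entropy noise sensitive.
\end{Theorem}

\begin{proof}
Fix $\epsilon>0$. Say that $m$ is \emph{$K$-good} if $m>K$ and $h_{m-K}-h_{m+K}\le h_m/K$. We claim that for some $K$, every $K$-good $m$ satisfies $\Stab_m\le\epsilon h_m$.

If not, choose for each $K$ a $K$-good time $n_K$ at which this fails. Since $h_m$ is monotone, $|h_{n_K+k}/h_{n_K}-1|\le1/K$ whenever $|k|\le K$. So the sequence $(n_K)$ is steady. By Proposition~\ref{prop:hom}, the scores $f_g$ lie in the corresponding space $\Hs_0$. Proposition~\ref{prop:transport} then gives $\Lim\Stab_n/h_n=0$, which is a contradiction.

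Fix $K$ as in the claim. The times that are not $K$-good contribute a bounded amount of entropy:
$$\sum_{m\text{ not $K$-good}}h_m\le Kh_1+K\sum_{m>K}(h_{m-K}-h_{m+K})\le(K+2K^2)\,h_1 .$$
At those times we use the bound $\Stab_m\le2h_m/\lambda$. Proposition~\ref{prop:first} now yields
$$I_n\le\epsilon H_n+\frac2\lambda(K+2K^2)\,h_1 .$$
Since $H_n\to\infty$ and $\epsilon$ was arbitrary, $I_n=o(H_n)$.
\end{proof}

For a periodic walk, the hypothesis should be placed on the subgroup $N$ of Proposition~\ref{prop:basic}\eqref{p:period}. Note that $N=G$ in the aperiodic case.

\begin{Theorem}[Zero--one law]\label{thm:01}
Suppose that $N$ has finite abelianization. For the standard noise of any rate $\rho$, the limit
$$\ell(\rho)=\lim_{n\to\infty}\frac{H(Y_n\mid X_n)}{H(X_n)}$$
exists. If the walk is Liouville, then $\ell(\rho)=1$ for all $\rho$. Otherwise $\ell(\rho)\to0$ as $\rho\to0$. Thus the walk is entropy noise sensitive if and only if it is Liouville.
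\end{Theorem}

\begin{proof}
The non-Liouville case is Proposition~\ref{prop:basic}\eqref{p:nonL}. In the Liouville case, group the steps in blocks of $d$. Then $(X_{dn},Y_{dn})$ is the pair associated to the aperiodic Liouville measure $\mu_d$ on $N$ and to the noise $\omega_1*\dots*\omega_d$, which has rate $\rho^d$. Theorem~\ref{thm:main} gives $I_{dn}=o(H_{dn})$. Both $H_n$ and $H(\pi_n)$ have bounded increments, so $I_n=o(H_n)$ along all $n$.
\end{proof}

So on these groups there is no intermediate behavior: a lower bound on $\ell(\rho)$ that is positive and uniform in $\rho$ already forces $\ell\equiv1$.

\begin{Corollary}[Torsion groups]\label{cor:torsion}
If $G$ is a torsion group of subexponential growth, then every $\mu$ is entropy noise sensitive.
\end{Corollary}

\begin{proof}
We have $H_n\le\log|\supp\mu_n|=o(n)$, so the walk is Liouville. The subgroup $N$ is finitely generated and torsion, so its abelianization is finite.
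\end{proof}

This applies to the first Grigorchuk group \cite{Grig} and to Nekrashevych's simple torsion groups of intermediate growth \cite{Nek}. No estimate of their entropy is needed beyond its being sublinear.

\begin{Corollary}[Total variation implies entropy]\label{cor:tv}
If $\mu$ is aperiodic and noise sensitive in total variation, then it is entropy noise sensitive.
\end{Corollary}

\begin{proof}
Benjamini and Brieussel \cite{BB} proved that a walk that is noise sensitive in total variation is Liouville, and that its group has no homomorphism onto $\Z$. As $G$ is finitely generated, its abelianization is finite, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{Example}[Exponential growth]
Let $Q=\Z^2\rtimes\{\pm1\}$, and let $G=F\wr Q$ for a nontrivial finite group $F$. This group has exponential growth and finite abelianization. Symmetric finitely supported walks on $Q$ are recurrent, so symmetric finitely supported walks on $G$ are Liouville \cite{KV}. Hence every symmetric aperiodic $\mu$ on $G$ is entropy noise sensitive, although $G$ has a subgroup of index two that maps onto $\Z$.
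\end{Example}

\section{Groups that map onto $\Z$}

When $G$ maps onto $\Z$, the scores may have a component in $\Hs^G$, and Section~\ref{sec:avg} does not control it. There is a second reason for scores to be sensitive, though, which needs no algebra. A function concentrated on a rare event is destroyed by noise, by the hypercontractivity argument familiar from \cite{BKS}. To use this, put
$$t_n=\max_{g\in S}\|g\mu_{n-1}-\mu_n\|_1=\max_{g\in S}\|f_{g,n}\|_{L^1(\mu_n)} .$$
Pinsker's inequality says that $t_n^2\le2h_n/\lambda$.

\begin{Theorem}[A gap in Pinsker's inequality]\label{thm:pinsker}
For the standard noise there are constants $C$ and $a\in(0,1)$, depending only on $\lambda$ and $\rho$, such that
$$I_n\le C\Bigl(\sum_{m\le n}t_m^2\Bigr)^aH_n^{1-a}.$$
In particular, if $\sum_{m\le n}t_m^2=o(H_n)$, then the walk is entropy noise sensitive.
\end{Theorem}

\begin{proof}
Regard $F=f_{g,m}(X_m)$ as a function on the product space $(S^m,\mu^{\otimes m})$. Let $T_s$ be the noise operator that keeps each coordinate with probability $s$. Then $\E[f_{g,m}(X_m)f_{g,m}(Y_m)]=\|T_sF\|_2^2$ for $s=\sqrt{1-\rho}$.

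The general hypercontractivity theorem \cite[Chapter~10]{OD} states that $\|T_sF\|_2\le\|F\|_{q/(q-1)}$ whenever $q>2$ and $s\le(q-1)^{-1/2}\lambda^{1/2-1/q}$. Since $s<1$, this condition holds for some $q>2$. Interpolation gives $\|F\|_{q/(q-1)}\le\|F\|_1^a\|F\|_2^{1-a}$ with $a=1-2/q$. By \eqref{eq:score} we get $\Stab_m\le Ct_m^{2a}h_m^{1-a}$. Now apply Proposition~\ref{prop:first} and H\"older's inequality.
\end{proof}

\begin{Example}[Lamplighters over the plane]\label{ex:lamp}
Let $G=(\Z/2\Z)\wr\Z^2$. In one step, randomize the lamp at the current site, make a lazy simple random walk move, and randomize the lamp at the new site. Given the path in $\Z^2$, the visited lamps are independent and uniform. The expected number of visited sites has order $n/\log n$ \cite{DE}, so $H_n\ge cn/\log n$. We will show that
$$t_n=O\bigl((\log\log n)^2/\log n\bigr),$$
so that Theorem~\ref{thm:pinsker} applies.

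It suffices to couple two walks started at elements of $S$ so that they agree at time $n-1$, except with a probability of this order. We use three standard facts about lazy simple random walk on $\Z^2$ (see \cite{LL}), valid for $r,s,m\ge2$.
\begin{enumerate}
\item[(i)] The laws after $s$ steps from two neighboring sites differ by $O(s^{-1/2})$ in total variation.
\item[(ii)] A given site within distance $r$ is visited in the first $r^3$ steps with probability at least a constant $c>0$.
\item[(iii)] A given site within distance $r^3$ is visited in the first $m$ steps except with probability $O(\log r/\log m)$.
\end{enumerate}
Take $s=\lceil\log^2n\rceil$ and $r=2s+2$. By (i), we can make the two positions agree at time $s$, at some site $o$, except with probability $O(1/\log n)$. The lamps then differ only within distance $r$ of $o$. From then on, move the two walkers together and give the same random value to each lamp that they touch. The walks agree once that disc has been covered.

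Divide time into rounds, each made of $r^3$ steps from $o$ followed by a wait until the walker is back at $o$. Let $M=\lceil4c^{-1}\log r\rceil$. By (ii), the first $M$ rounds cover the disc except with probability $O(r^2e^{-cM})=O(r^{-2})$. By (iii), all $M$ waits are shorter than $\sqrt n$ except with probability $O(M\log r/\log n)$, and in that case the rounds end before time $n-1$ when $n$ is large. Adding the three errors gives the bound.
\end{Example}

\section{Directions for further study}

For aperiodic walks we have seen that a Liouville walk can fail to be entropy noise sensitive only if two things happen together. The group must map onto $\Z$, and Pinsker's inequality for the first step must be sharp up to a constant, in the averaged sense of Theorem~\ref{thm:pinsker}, along a sequence of times. Both do happen for simple random walk on $\Z$. That walk is sensitive anyway, for the reason given in Example~\ref{ex:poly}. We know of no essentially different case.

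\begin{Question}
Suppose that $G$ is not virtually nilpotent and that $\mu$ is Liouville. Must $\sum_{m\le n}t_m^2=o(H_n)$?
\end{Question}

A positive answer, together with Example~\ref{ex:poly}, would remove the hypothesis on the abelianization for all symmetric walks with $\mu(e)>0$.

The ultrafilter in Section~\ref{sec:avg} also hides the rate at which $I_n/H_n$ tends to zero. Proposition~\ref{prop:first} and the estimate \eqref{eq:flux} are quantitative, so the main task would be to find an effective form of Proposition~\ref{prop:mix}. Such a form would say how quickly the noise rate may decrease with $n$. It would also give a meaning to these results for large finite Cayley graphs, at times before the walk has mixed.

\end{document}
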